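\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Invariance of semiclassical measures of point-perturbations]{Sharp conditions for the invariance of semiclassical measures of point-perturbations of the Laplacian}
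\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study point-perturbations of the Laplacian on a closed manifold of dimension two or three. Verdasco proved that the semiclassical measures of their eigenfunctions are invariant under the geodesic flow when almost no geodesic issued from the scatterers returns to them. We show that it is enough that fewer than half return, and that the constant one half is optimal. For a fixed perturbation of a surface no hypothesis is needed, whereas in dimension three one is. We then give a necessary and sufficient condition, in terms of the first return map, for invariance along all quasimodes of width $o(\lambda)$. On Zoll manifolds the condition is also necessary and sufficient for eigenfunctions. On general manifolds we prove that it is not necessary for eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

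Let $(M,g)$ be a smooth closed Riemannian manifold with positive Laplacian $\Delta$ and geodesic flow $\phi_t$. Given a bounded sequence $(u_n)$ in $L^2(M)$ and frequencies $\lambda_n\to\infty$, a \emph{semiclassical defect measure} is a measure $\mu$ on $T^*M$ such that, along a subsequence,
\[
\ip{u_n}{\Op_{1/\lambda_n}(a)u_n}\longrightarrow\int a\,d\mu,\qquad a\in C_c^\infty(T^*M).
\]
For normalized eigenfunctions of $\Delta+V$ with $V$ smooth, $\mu$ is a $\phi_t$-invariant probability measure on $S^*M$ \cite{Zw}. We ask when this remains true if $V$ is replaced by point scatterers.

From now on $d=\dim M\in\{2,3\}$ and $Q\subset M$ is finite. The \emph{point-perturbations} $\Delta_{Q,L}$ are the self-adjoint extensions of $\Delta|_{C_c^\infty(M\setminus Q)}$. They are indexed by the Lagrangian subspaces $L$ of $\C^Q\times\C^Q$. A \emph{sequence of quasimodes} is a sequence such that
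\begin{equation}\label{eq:qm}
u_n\in\dom\Delta_{Q,L_n},\qquad \|u_n\|=1,\qquad \|(\Delta_{Q,L_n}-\lambda_n^2)u_n\|=o(\lambda_n),\qquad\lambda_n\to\infty .
\end{equation}
It is a \emph{sequence of eigenfunctions} if the error vanishes. Unless we say otherwise, the $L_n$ are arbitrary.

Let $\Sigma=\bigcup_{q\in Q}S_q^*M$, with its Euclidean surface measure $d\xi$. We identify $\C^Q$ with the locally constant functions on $\Sigma$. The first return time, the returning set and the first return map are
\[
T(\xi)=\inf\{t>0:\phi_t\xi\in\Sigma\},\qquad \cL=\{T<\infty\},\qquad \Phi\xi=\phi_{T(\xi)}\xi .
\]
By time reversal $\Phi(\cL)=-\cL$. Hence $\cE=\Sigma\setminus(\cL\cup-\cL)$ is the set of directions that return neither in the future nor in the past.

The main theorem of Verdasco \cite{V1} states that defect measures of eigenfunctions are invariant if $Q$ is \emph{non-self-focal}, that is, if $|\cL|=0$. Our first result is the following.

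\begin{Theorem}\label{thm:main}
Let $\mu$ be a semiclassical defect measure of a sequence of quasimodes.
\begin{enumerate}
\item $\mu$ is a probability measure on $S^*M$. There are $f_\pm\in L^2(\Sigma)$ with $f_+-f_-\in\C^Q$ such that
\begin{equation}\label{eq:flux}
\mu-(\phi_t)_*\mu=\int_0^t(\phi_s)_*\big[(|f_+|^2-|f_-|^2)\,d\xi\big]\,ds,\qquad t\in\R .
\end{equation}
\item If $|\cL\cap S_q^*M|<\frac12|S_q^*M|$ for every $q\in Q$, then $\mu$ is invariant. More generally, it suffices that $|\cE\cap S_q^*M|>0$ for every $q\in Q$.
\item If $d=2$ and $L_n$ does not depend on $n$, then $\mu$ is invariant, for every $g$ and $Q$.
\end{enumerate}
\end{Theorem}

Items (2) and (3) are sharp, even for eigenfunctions.

\begin{Theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For $d=2,3$ there are a smooth metric on $\Sph^d$, a two-point set $Q$ with $|\cL\cap S_q^*M|=\frac12|S_q^*M|$ at both points, and a sequence of eigenfunctions with a non-invariant defect measure.
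\item On the round $\Sph^3$, with $Q$ an antipodal pair, there is a single operator $\Delta_{Q,L}$, defined by local boundary conditions, whose eigenfunctions have a non-invariant defect measure.
\end{enumerate}
\end{Theorem}

When $\cE$ is too small, invariance is decided by interference. For almost every $\xi\in\cL$, the differential $d\phi_{T(\xi)}$ maps $T_\xi\Sigma$ onto $T_{\Phi\xi}\Sigma$ (Lemma~\ref{lem:return}). Let $J(\xi)$ be the Jacobian of this map. Let $m(\xi)$ be the number of conjugate points, with multiplicity, at times in $(0,T(\xi)]$. Following Safarov \cite{Sa,SV}, define a partial isometry of $L^2(\Sigma)$ by
\[
(U_\lambda f)(\Phi\xi)=e^{i\lambda T(\xi)}(-i)^{m(\xi)}J(\xi)^{-1/2}f(\xi),\qquad U_\lambda f=0\ \text{ outside }\Phi(\cL).
\]
A \emph{scattering state} with source $b\in\C^Q$ is a sequence $(\lambda_n,f_n)$ with $\lambda_n\to\infty$ and
\[
\sup_n\int_\Sigma T|f_n|^2\,d\xi<\infty,\qquad f_n-U_{\lambda_n}f_n\to b\ \text{ in }L^2(\Sigma).
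\]
In particular $f_n=0$ outside $\cL$. The state is \emph{balanced} if $(|f_n|^2-|U_{\lambda_n}f_n|^2)\,d\xi\to0$ weakly as measures.

\begin{Theorem}\label{thm:crit}
All semiclassical defect measures of sequences of quasimodes are invariant if and only if every scattering state is balanced.
\end{Theorem}

\begin{Remark}
Suppose that $T$ takes only countably many values outside a null set. Along a subsequence $e^{i\lambda_nT}$ converges almost everywhere on $\cL$, so $U_{\lambda_n}$ and its adjoint converge strongly, to $U$ and $U^*$ say. Moreover $|f_n|^2-|U_{\lambda_n}f_n|^2=2\re(\bar bf_n)-|b|^2+o_{L^1}(1)$. Taking weak limits, we see that invariance fails exactly when, for some such $U$ and some $b$, the equation $f-Uf=b$ has a solution with $\int T|f|^2<\infty$ and $|f|\neq|Uf|$.
\end{Remark}

It is natural to ask whether Theorem~\ref{thm:crit} holds with eigenfunctions in place of quasimodes. Call $M$ \emph{Zoll} if all its geodesics are simple, closed, and of the same length $\tau$. In that case, for $p\neq q$, let $\cL_{q,p}\subset S_q^*M$ be the set of directions whose geodesic passes through $p$, and let $t_{q,p}(\xi)\in(0,\tau)$ be the time at which it does.

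\begin{Theorem}\label{thm:eig}
\leavevmode
\begin{enumerate}
\item On a Zoll manifold the following are equivalent:
\begin{enumerate}
\item all defect measures of sequences of eigenfunctions are invariant;
\item all defect measures of sequences of quasimodes are invariant;
\item $\int_{\cL_{q,p}}e^{i\lambda t_{q,p}(\xi)}\,d\xi\to0$ as $\lambda\to\infty$, for all distinct $p,q\in Q$.
\end{enumerate}
\item There are a smooth metric on $\Sph^2$ and a two-point set $Q$ for which \textup{(a)} holds and \textup{(b)} fails.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition (c) holds if $Q$ is a single point. By Wiener's lemma it fails if two distinct points of $Q$ are joined by a set of geodesics of positive measure and equal length. Item (2) shows that quasimodes cannot be dropped from Theorem~\ref{thm:crit}. We do not obtain a necessary and sufficient condition for eigenfunctions on an arbitrary manifold. In the example, the obstruction is the rate of a Diophantine approximation of the return times.
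\end{Remark}

The closest earlier results are those of \cite{V1,V2}. The proof in \cite{V1} rests on $o(\lambda^{d-1})$ remainders for the spectral function on $Q\times Q$, which may fail when $|\cL|>0$. In \cite{V2} it is shown that on the round spheres a non-invariant measure exists, for a suitable sequence $L_n$, exactly when $Q$ contains an antipodal pair. The case of Zoll manifolds is raised there as a question, which Theorem~\ref{thm:eig}(1) answers. Eigenfunctions concentrating on a hemisphere were found in \cite{V3}, for a rank-one perturbation carried by an equator. Point scatterers on tori, popularized by \v Seba \cite{Se}, admit finer arithmetic results; see \cite{KU} and the references in \cite{V1}. The logarithm behind Theorem~\ref{thm:main}(3) is the one that separates weak from strong coupling in that literature \cite{Sh,KU}.

Several of our tools come from the study of sup norms. Proposition~\ref{prop:gram} is a bilinear form of Safarov's pre-trace formula \cite{Sa,SV}. First return maps were used to bound quasimodes of width $o(\lambda)$ in \cite{STZ}, and to characterize their maximal growth on analytic manifolds in \cite{SZ}. Inequality \eqref{eq:lower} is in the spirit of \cite{Ga}. The nested construction in Section~\ref{ss:khin} is Khintchine's \cite{Kh}.

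\subsection*{Outline of the paper}
Section~\ref{s:pp} reduces \eqref{eq:qm} to a first-order equation with a source on $Q$. Section~\ref{s:lag} compares this equation with a transport equation along the geodesics issued from $Q$. Section~\ref{s:sdm} proves Theorems~\ref{thm:main}, \ref{thm:crit} and \ref{thm:eig}(1). The examples are built in Section~\ref{s:ex}.

\section{Point-perturbations and their quasimodes}\label{s:pp}

\subsection{Description of point-perturbations}
Inner products are antilinear in the first variable. Let $A$ be the closure of $\Delta|_{C_c^\infty(M\setminus Q)}$, and put $\delta_\beta=\sum_q\beta_q\delta_q$ for $\beta\in\C^Q$. We use the description in \cite[\S2]{V1}, with a different choice of boundary coordinates. The domain of $A^*$ consists of the functions
\[
u=v+(\Delta+1)^{-1}\delta_\beta,\qquad v\in H^2(M),\quad\beta\in\C^Q,
\]
and $A^*u=\Delta u-\delta_\beta$. With $\alpha=v|_Q$,
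\begin{equation}\label{eq:green}
\ip{u}{A^*u'}-\ip{A^*u}{u'}=\ip{\beta}{\alpha'}-\ip{\alpha}{\beta'} .
\end{equation}
The operator $\Delta_{Q,L}$ is the restriction of $A^*$ to $\{(\alpha,\beta)\in L\}$. Every isotropic vector lies in a Lagrangian subspace. Hence $u\in\dom A^*$ belongs to the domain of some $\Delta_{Q,L}$ if and only if $\im\ip{\beta}{\alpha}=\im\ip{u}{A^*u}$ vanishes. In particular, an $L^2$ solution of $(\Delta-\lambda^2)u=\delta_\beta$ is an eigenfunction of some $\Delta_{Q,L}$.

\subsection{A first-order equation}
Let $P=\sqrt\Delta$. For $a\in C^\infty(\Sigma)$ define, in normal coordinates and with fixed cutoffs $\psi_q$ equal to $1$ near $q$,
\[
\delta_a=\sum_{q\in Q}\psi_q(x)\,(2\pi)^{-d}\int e^{ix\cdot\eta}\,a(q,\eta/|\eta|)\,d\eta .
\]
This agrees with the previous notation when $a\in\C^Q$. We use two standard consequences of the short-time wave parametrix \cite{Ho,SV}. With $\nu_d=(2\pi)^{-d}\operatorname{vol}(B^d)$ and $s\ge0$,
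\begin{equation}\label{eq:weyl}
\|\one_{[s,s+1]}(P)\delta_a\|^2\le C_a(1+s)^{d-1},\qquad
\|\one_{[0,s]}(P)\delta_\beta\|^2=|\beta|^2\big(\nu_ds^d+O((1+s)^{d-1})\big).
\end{equation}
For $\lambda\ge1$ set
\[
B=P-\lambda,\qquad D(a)=\Big(\frac{2\pi}{\lambda}\Big)^{\frac{d-1}2}\frac{2\lambda}{P+\lambda}\,\delta_a .
\]
We write $B_n,D_n$ when $\lambda=\lambda_n$, and often omit the index. Since $d\le3$, \eqref{eq:weyl} gives, uniformly in $\lambda$,
\begin{equation}\label{eq:U}
\sup_{s\in\R}\|\one_{[s,s+1]}(B)D(a)\|\le C_a .
\end{equation}
As in \cite[\S3]{V1}, it also gives a fixed $R$ such that $\Pi=\one_{(0,R]}(B)$ satisfies
\begin{equation}\label{eq:low}
\|\Pi D(b)\|\ge|b|\qquad\text{for all }b\in\C^Q\text{ and all large }\lambda .
\end{equation}

\begin{Definition}
Let $b\in\C^Q$. A \emph{$b$-sequence} is a bounded sequence $(u_n)$ such that $iB_nu_n=D_n(b)+r_n$ with $\|r_n\|\to0$.
\end{Definition}

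\begin{Lemma}\label{lem:red}
\leavevmode
\begin{enumerate}
\item For a sequence of quasimodes, $b_n=\frac i2(2\pi)^{\frac{1-d}2}\lambda_n^{\frac{d-3}2}\beta_n$ is bounded. Along any subsequence on which $b_n\to b$, $(u_n)$ differs by $o(1)$ in $L^2$ from a $b$-sequence.
\item A $b$-sequence with $b\ne0$ has norms bounded below for large $n$. After normalization it differs by $o(1)$ in $L^2$ from a sequence of quasimodes.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Apply $i(P+\lambda)^{-1}$ to $(\Delta-\lambda^2)u=\delta_\beta+o(\lambda)$. This gives $iBu_n=D(b_n)+o(1)$, so $|b_n|\le R+o(1)$ by \eqref{eq:low}. If $b_n\to b$, add $(1+iB)^{-1}D(b-b_n)$ to $u_n$. This vector is $o(1)$ by \eqref{eq:U}, and the result is a $b$-sequence.

(2) The lower bound follows from \eqref{eq:low}. Replacing $u_n$ by $u_n-(1+iB)^{-1}r_n$ replaces $r_n$ by $(1+iB)^{-1}r_n$. As $\|(P+\lambda)(1+iB)^{-1}\|\le2\lambda+1$, we now have
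\[
(\Delta-\lambda^2)u_n=\delta_{\beta_n}+o(\lambda),\qquad\delta_{\beta_n}=-i(P+\lambda)D(b).
\]
Thus $u_n\in\dom A^*$, and $\im\ip{\beta_n}{\alpha_n}=o(\lambda)$ by \eqref{eq:green}. The smooth function $Y=\Pi D(b)$ satisfies $\|Y\|\le C$, $\|(\Delta-\lambda^2)Y\|\le C\lambda$ and $|\ip{\delta_{\beta_n}}{Y}|\ge2\lambda|b|^2$. Adding a suitable $o(1)$ multiple of $Y$ to $u_n$ therefore makes $\ip{\beta_n}{\alpha_n}$ real, and keeps the error $o(\lambda)$.
\end{proof}

\section{Approximation by Lagrangian states}\label{s:lag}

Fix $t_0>0$ such that $4t_0$ is smaller than $\inf T$ and than the injectivity radius, and let $I=(-2t_0,2t_0)$. The map $(t,\xi)\mapsto\phi_t\xi$ is injective on $I\times\Sigma$. Fix a real even $\chi_0\in C_c^\infty(I)$ with integral $1$, and write $\hat\chi(s)=\int\chi(t)e^{-its}dt$. The \emph{flux} of a $b$-sequence, tested against a real $a\in C^\infty(\Sigma)$, is
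\[
\Fl(a,u_n)=2\re\ip{\hat\chi_0(B_n)D_n(ab)}{u_n}.
\]

\subsection{The first return map}
Let $\Ex(t,\xi)$ be the base point of $\phi_t\xi$. For $t>0$, let $j(t,\xi)\ge0$ be the Jacobian of $\Ex$, and let $m(t,\xi)$ be the number of conjugate points in $(0,t]$.

\begin{Lemma}\label{lem:return}
For almost every $\xi\in\Sigma$ and every $r>0$ with $\phi_r\xi\in\Sigma$, the differential $d\phi_r$ maps $T_\xi\Sigma$ onto $T_{\phi_r\xi}\Sigma$. If $J_r(\xi)$ is its Jacobian and $m_r(\xi)=m(r,\xi)$, then for $t>0$
\begin{equation}\label{eq:cocycle}
j(r+t,\xi)=J_r(\xi)\,j(t,\phi_r\xi),\qquad m(r+t,\xi)=m_r(\xi)+m(t,\phi_r\xi).
\end{equation}
The map $\Phi$ is injective, $\Phi$ and $\Phi^{-1}$ preserve null sets, and the change of variables formula holds with Jacobian $J=J_T$.
\end{Lemma}

\begin{proof}
Suppose that $\phi_{t_1}\xi_1=\phi_{t_1'}\xi_1'$, where $0<t_1'<t_0$, $t_1\ge t_1'$ and $j(t_1,\xi_1)\ne0$. Every return gives such a configuration, because conjugate times are isolated. A neighborhood $O$ of the common base point carries two systems of polar coordinates, $x=\Ex(t,\xi)=\Ex(t',\xi')$. By Gauss's lemma $dt=\phi_t\xi$ and $dt'=\phi_{t'}\xi'$, so
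\begin{equation}\label{eq:Z}
Z:=\{x\in O:dt=dt'\}=\{x\in O:\phi_{t-t'}\xi=\xi'\}.
\end{equation}
If $O$ is small, both $\xi$ and $\xi'$ are coordinates on the hypersurface $S=\{t'=t_1'\}$. We obtain a local diffeomorphism $\xi\mapsto\xi'$ that agrees with the return on $Z\cap S$.

At a density point of $Z\cap S$ in $S$, the maps $x\mapsto\phi_t\xi$ and $x\mapsto\phi_{t'}\xi'$ have the same differential along $S$, and $dt=dt'$ vanishes on $TS$. Hence $d\phi_{t-t'}|_{T_\xi\Sigma}$ is the differential of our diffeomorphism. Countably many such charts cover all returns. This proves the first and last assertions, injectivity being clear. Finally, the normal Jacobi fields that vanish at time $0$ are then exactly those that vanish at time $r$, which gives \eqref{eq:cocycle}.
\end{proof}

We put $J_0=1$ and $m_0=0$. For returns with $r<0$ we put $J_r(\xi)=J_{-r}(\phi_r\xi)^{-1}$ and $m_r(\xi)=-m_{-r}(\phi_r\xi)$.

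\subsection{A transport model}
Attach to each $\xi\in\Sigma$ the edge $0<s<T(\xi)$, and to each $\xi\notin\Phi(\cL)$ also the edge $s<0$. Let $\mathsf H$ be the $L^2$ space of the union of all edges, for the measure $d\xi\,ds$. If $w\in\mathsf H$ and $\partial_sw\in\mathsf H$ edge by edge, define $w_\pm\in L^2(\Sigma)$ by
\[
w_+(\xi)=w(\xi,0^+),\qquad w_-(\Phi\xi)=(-i)^{m(\xi)}J(\xi)^{-1/2}w(\xi,T(\xi)^-),
\]
and $w_-(\xi)=w(\xi,0^-)$ for $\xi\notin\Phi(\cL)$. Translation along the edges with the rule $w_+=w_-$ is a unitary group. Its generator is $\mathsf P=-i\partial_s$, with domain $\{w_+=w_-\}$.

Let $\mathsf B=\mathsf P-\lambda$, and let $\mathsf D(a)$ be the functional $w\mapsto\ip{a}{w_+}$ on $\dom\mathsf P$. We define $b$-sequences and their flux for $(\mathsf B,\mathsf D)$ as we did for $(B,D)$. Integration by parts shows that $i\mathsf Bw=\mathsf D(b)+r$ means
\begin{equation}\label{eq:ode}
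(\partial_s-i\lambda)w=r\ \text{ on the edges},\qquad w_+-w_-=b .
\end{equation}

\begin{Lemma}\label{lem:model}
For every $b$-sequence $(w_n)$ of the model there is a scattering state $(\lambda_n,f_n)$ with source $b$ such that, for all real $a\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:modelflux}
\Fl(a,w_n)=\int_\Sigma a\,(|f_n|^2-|U_{\lambda_n}f_n|^2)\,d\xi+o(1).
\end{equation}
Conversely, every scattering state satisfies \eqref{eq:modelflux} for some $b$-sequence of the model.
\end{Lemma}

\begin{proof}
By \eqref{eq:ode}, $e^{-i\lambda s}w$ varies by at most $\ell^{1/2}\|r\|_e$ on an interval of length $\ell$ of an edge $e$, where $\|\cdot\|_e$ is the $L^2$ norm on $e$. Since $\chi_0$ is even and $b=w_+-w_-$,
\[
\Fl(a,w_n)=\re\ip{ab}{w_{n,+}+w_{n,-}}+o(1)=\int a\,(|w_{n,+}|^2-|w_{n,-}|^2)\,d\xi+o(1).
\]
It is therefore enough to arrange that $w_{n,+}-f_n$ and $w_{n,-}-U_{\lambda_n}f_n$ tend to $0$ in $L^2(\Sigma)$.

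Given $w_n$, choose $R_n\to\infty$ with $R_n\|r_n\|\to0$, and set $f_n=\one_{\{T\le R_n\}}w_{n,+}$. On an edge of length $T\le R_n$,
\[
T|w_+|^2\le2\|w\|_e^2+R_n^2\|r\|_e^2,\qquad |w(T^-)-e^{i\lambda T}w_+|^2\le R_n\|r\|_e^2 .
\]
On a longer edge, finite or not, the squared modulus of each endpoint value is at most $2R_n^{-1}\|w\|_e^2+R_n\|r\|_e^2$. Integrating in $\xi$ gives the required properties of $f_n$.

Given $f_n$, put $e_n=f_n-U_{\lambda_n}f_n-b$. Take $\psi\in C_c^\infty([0,t_0))$ with $\psi(0)=1$. Set $w_n=e^{i\lambda_ns}(f_n-\psi(s)e_n)$ for $s>0$, and $w_n=0$ for $s<0$. This is a $b$-sequence, with $w_{n,+}=f_n-e_n$ and $w_{n,-}=U_{\lambda_n}f_n$.
\end{proof}

\subsection{Comparison with the model}
For $F\in C_c^\infty(\R\times\Sigma)$ define
\[
W(F)=\int e^{-itB}D(F(t,\cdot))\,dt,\qquad \mathsf W(F)=\int e^{-it\mathsf B}\mathsf D(F(t,\cdot))\,dt .
\]
Thus $W(\chi\otimes a)=\hat\chi(B)D(a)$. If $F$ is supported in $(0,t_0)\times\Sigma$, then $\mathsf W(F)=e^{i\lambda s}F(s,\xi)$. Translating in time and using Lemma~\ref{lem:return}, we find in general
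\begin{equation}\label{eq:modelgram}
\ip{\mathsf W(F')}{\mathsf W(F)}=\iint\sum_{r:\,\phi_r\xi\in\Sigma}e^{i\lambda r}(-i)^{m_r(\xi)}J_r(\xi)^{1/2}\,\overline{F'(t-r,\phi_r\xi)}\,F(t,\xi)\,dt\,d\xi .
\end{equation}
If $F$ and $F'$ are supported in $I\times\Sigma$, only $r=0$ contributes, and \eqref{eq:modelgram} equals $\ip{F'}{F}$. This holds for every real $\lambda$, so the model satisfies \eqref{eq:U}.

The function $W(F)$ is a semiclassical Lagrangian state, bounded in $L^2(M)$. It is associated with the immersion $(t,\xi)\mapsto\phi_t\xi$. We use two classical facts about it \cite{Du,DG,MF}, with errors measured in $L^2(M)$.
\begin{enumerate}
\item[(W1)] For $a\in C_c^\infty(T^*M)$, we have $\Op_{1/\lambda}(a)W(F)=W(a(\phi_t\xi)F)+o(1)$.
\item[(W2)] Let $F$ be supported in a small neighborhood of a point where $t>0$ and $j\ne0$. Then, up to $o(1)$, $W(F)$ is the function
\[
\Ex(t,\xi)\longmapsto e^{-i\pi(d-1)/4}(-i)^{m(t,\xi)}e^{i\lambda t}j(t,\xi)^{-1/2}F(t,\xi).
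\]
\end{enumerate}
The second fact is the WKB formula beyond caustics. Its constant is obtained by stationary phase at small $t$.

\begin{Prop}\label{prop:gram}
As $\lambda\to\infty$,
\begin{equation}\label{eq:gram}
\ip{W(F')}{W(F)}-\ip{\mathsf W(F')}{\mathsf W(F)}\to0 .
\end{equation}
Moreover, for $a,a'\in C^\infty(\Sigma)$ and every continuous $G$ with $G(s)=O(s^{-2})$ at infinity,
\begin{equation}\label{eq:G}
\ip{D(a')}{G(B)D(a)}-\ip{\mathsf D(a')}{G(\mathsf B)\mathsf D(a)}\to0 .
\end{equation}
\end{Prop}

\begin{proof}
Both terms in \eqref{eq:gram} are sesquilinear, and are unchanged by a common time translation of $F$ and $F'$. By a partition of unity we may assume that $F$ and $F'$ are supported close to given points $(t_1,\xi_1)$ and $(t_1',\xi_1')$. By symmetry, $t_1\ge t_1'$.

If $\phi_{t_1}\xi_1\ne\phi_{t_1'}\xi_1'$, the first term is $o(1)$ by (W1) and the second vanishes. Otherwise, translate so that $0<t_1'<t_0$ and $j(t_1,\xi_1)\neq0$. In the notation of the proof of Lemma~\ref{lem:return}, (W2) gives
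\begin{equation}\label{eq:osc}
\ip{W(F')}{W(F)}=\int_Oe^{i\lambda(t-t')}(-i)^{m(t,\xi)}\Big(\frac{j(t,\xi)}{j(t',\xi')}\Big)^{1/2}\overline{F'(t',\xi')}F(t,\xi)\,dt\,d\xi+o(1).
\end{equation}
The phase has no critical point in the open set $O\setminus Z$, so the integral over this set tends to $0$. By \eqref{eq:Z} and \eqref{eq:cocycle}, the integral over $Z$ is exactly \eqref{eq:modelgram}.

This proves \eqref{eq:G} for $G=\overline{\hat\chi'}\hat\chi$ with $\chi,\chi'\in C_c^\infty(\R)$. Such products approximate any admissible $G$ in the norm $\sum_{k\in\Z}\sup_{[k,k+1]}|G|$. By \eqref{eq:U}, this norm controls both terms of \eqref{eq:G} uniformly in $\lambda$.
\end{proof}

In particular,
\begin{equation}\label{eq:iso}
\ip{W(F')}{W(F)}\to\ip{F'}{F}\qquad\text{for }F,F'\in C_c^\infty(I\times\Sigma).
\end{equation}

\subsection{Transfer of solutions}
The next lemma is purely Hilbertian, and the Hilbert spaces in it may depend on $n$. It will be applied in both directions.

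\begin{Lemma}\label{lem:transfer}
Let $(B_n,D_n)$ and $(B_n',D_n')$ be two systems, with $B_n,B_n'$ self-adjoint. Suppose that both satisfy \eqref{eq:U} and that \eqref{eq:G} holds between them. Given a $b$-sequence $(u_n)$ of the first and a real $a\in C^\infty(\Sigma)$, there is a $b$-sequence $(u_n')$ of the second with $\Fl(a,u_n')-\Fl(a,u_n)\to0$.
\end{Lemma}

\begin{proof}
Let $K=\sup\|u_n\|$ and $\eps>0$. Take a smooth $\kappa:\R\to[0,1]$ that is supported in $[-\eps,\eps]$ and equal to $1$ near $0$. Put $G(s)=(1-\kappa(s)^2)/(is)$. Define
\[
y=(\kappa\hat\chi_0)(B)D(ab),\qquad y'=(\kappa\hat\chi_0)(B')D'(ab),\qquad c=\frac{\ip{y}{\kappa(B)u}}{\|y\|^2+\eps^2},
\]
\[
u'=G(B')D'(b)+c\,\kappa(B')y' .
\]
Then $|c|\le K/(2\eps)$ and $|c|\,\|y\|\le K$. By \eqref{eq:G}, $\|y'\|=\|y\|+o(1)$ as $n\to\infty$. The equation for $u$ gives
\[
G(B)D(b)=(1-\kappa(B)^2)u+o(1),\qquad\|\kappa(B)^2D(b)\|\le\eps K+o(1).
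\]
Using \eqref{eq:G} again, we obtain $\|u'\|\le2K+o(1)$ and
\[
\|iB'u'-D'(b)\|\le\|\kappa(B')^2D'(b)\|+\eps|c|\,\|y'\|\le2\eps K+o(1).
\]
Finally,
\begin{align*}
\ip{\hat\chi_0(B')D'(ab)}{u'}&=\ip{\hat\chi_0(B)D(ab)}{(1-\kappa(B)^2)u}+c\|y\|^2+o(1)\\
&=\ip{\hat\chi_0(B)D(ab)}{u}-c\eps^2+o(1),
\end{align*}
and $|c\eps^2|\le K\eps/2$. Letting $\eps=\eps_n$ tend to $0$ slowly enough proves the lemma.
\end{proof}

\section{Properties of semiclassical defect measures}\label{s:sdm}

\subsection{Incoming and outgoing amplitudes}

\begin{Prop}\label{prop:local}
Let $(u_n)$ be a $b$-sequence with defect measure $\mu$. Pass to a suitable subsequence. Then $\mu$ is carried by $S^*M$ and has mass $\lim\|u_n\|^2$. There are $f_\pm\in L^2(\Sigma)$ with $f_+-f_-=b$ such that \eqref{eq:flux} holds,
\begin{equation}\label{eq:lower}
\mu\ge\int_0^{t_0}(\phi_{\pm s})_*\big[|f_\pm|^2d\xi\big]\,ds ,
\end{equation}
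and, for every real $a\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:fl}
\Fl(a,u_n)\to\int_\Sigma a\,(|f_+|^2-|f_-|^2)\,d\xi .
\end{equation}
The measure $\mu$ is invariant if and only if $|f_+|=|f_-|$ almost everywhere. In particular it is invariant if $b=0$.
\end{Prop}

\begin{proof}
By \eqref{eq:U}, $\|\one_{\{|B|>k\}}u_n\|\le Ck^{-1/2}+o(1)$ for $k\geq1$. This gives the support and the mass of $\mu$. By \eqref{eq:iso} and a diagonal extraction, there is $\gamma\in L^2(I\times\Sigma)$ such that
\[
\ip{W(F)}{u_n}\to\ip{F}{\gamma},\qquad F\in C_c^\infty(I\times\Sigma).
\]
For $0<t<t_0$, Duhamel's formula gives
\begin{equation}\label{eq:duh}
u_n-e^{-itB}u_n=W_t+o(1),\qquad W_t=W(\one_{[0,t]}\otimes b).
\end{equation}
By \eqref{eq:U} and the Sobolev inequality for $\hat\chi$, we have $\|\hat\chi(B)D(b)\|\le C\|(1+|t|)\chi\|_{L^2}$. So in the limits below $\one_{[0,t]}$ may be approximated in $L^2$ by smooth functions.

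Pairing \eqref{eq:duh} with $W(F)$ gives $\gamma(s,\cdot)-\gamma(s-t,\cdot)=\one_{[0,t]}(s)\,b$ whenever $s,s-t\in I$. Hence $\gamma(s,\cdot)=f_\pm$ for $\pm s>0$, with $f_+-f_-=b$. It follows that $\Fl(a,u_n)\to\re\ip{ab}{f_++f_-}$, which is \eqref{eq:fl}.

Let $a\in C_c^\infty(T^*M\setminus0)$ be real. Egorov's theorem, \eqref{eq:duh}, (W1) and \eqref{eq:iso} give
\begin{align*}
\int(a-a\circ\phi_t)\,d\mu&=\lim\big[2\re\ip{\Op(a)W_t}{u_n}-\ip{W_t}{\Op(a)W_t}\big]\\
&=\int_0^t\!\!\int_\Sigma a(\phi_s\xi)\big(2\re(\bar bf_+)-|b|^2\big)\,d\xi\,ds .
\end{align*}
The last bracket equals $|f_+|^2-|f_-|^2$. This is \eqref{eq:flux} for $0<t<t_0$, and the group law extends it to all $t$. The criterion for invariance follows because the flow is injective on $I\times\Sigma$. Finally,
\[
|\ip{a(\phi_t\xi)F}{\gamma}|=\lim|\ip{W(F)}{\Op(a)u_n}|\le\|F\|\Big(\int a^2d\mu\Big)^{1/2}.
\]
So $\iint a(\phi_t\xi)^2|\gamma|^2\,dt\,d\xi\le\int a^2d\mu$, which implies \eqref{eq:lower}.
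\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Item (1) follows from Lemma~\ref{lem:red} and Proposition~\ref{prop:local}. For the other two items we show that $b=0$.

\textbf{Item (2).} Since $|{-\cL}\cap S_q^*M|=|\cL\cap S_q^*M|$, the first hypothesis implies the second. For $k\ge0$ let
\[
\cE_k=\{\phi_t\xi:\xi\in\cE,\ kt_0<t<(k+1)t_0\}.
\]
These sets are pairwise disjoint. For $k\ge1$, the set $\cE_k$ does not meet $\phi_s\Sigma$ for any $s\in[0,t_0]$. Thus \eqref{eq:flux} with $t=t_0$ gives $\mu(\cE_k)=\mu(\cE_{k-1})$. As $\mu$ is finite, $\mu(\cE_0)=0$. By \eqref{eq:lower}, $f_+=0$ almost everywhere on $\cE$. The same argument for negative times gives $f_-=0$ almost everywhere on $\cE$. Hence $b=f_+-f_-$ vanishes on a subset of positive measure of each $S_q^*M$, and so $b=0$.

\textbf{Item (3).} If $(\alpha,0)\in L$, then $\ip{\beta'}{\alpha}=0$ for every $(\alpha',\beta')\in L$. So on $L$ the quantity $\ip\beta\alpha$ is a quadratic form in $\beta$ alone, and
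\begin{equation}\label{eq:CL}
|\ip\beta\alpha|\le C_L|\beta|^2 .
\end{equation}
Write $u=u_n$ and $\lambda=\lambda_n$. Let $u^k,d^k,\rho^k$ be the coefficients of $u$, $\delta_\beta$ and $\rho=(A^*-\lambda^2)u$ in an orthonormal eigenbasis of $P$, with eigenvalues $s_k$. Then
\[
(s_k^2-\lambda^2)u^k=d^k+\rho^k,\qquad\ip\beta\alpha=\sum_k\overline{d^k}\Big(u^k-\frac{d^k}{s_k^2+1}\Big).
\]
By \eqref{eq:weyl} and Cauchy--Schwarz, the terms with $s_k\in(\lambda-1,\lambda+1]$ contribute $O(\lambda^{1/2}|\beta|+|\beta|^2)$. In the other terms, the contribution of $\rho$ is $O(\lambda^{-1/2}|\beta|\,\|\rho\|)=O(\lambda^{1/2}|\beta|)$. What remains is
\[
\int_{[0,\lambda-1]\cup(\lambda+1,\infty)}h(s)\,dN(s),\qquad h(s)=\frac1{s^2-\lambda^2}-\frac1{s^2+1},
\]
where $N(s)=\|\one_{[0,s]}(P)\delta_\beta\|^2=|\beta|^2\big(s^2/(4\pi)+O(1+s)\big)$.

The main term of $N$ integrates explicitly to $|\beta|^2\big(-\frac1{2\pi}\log\lambda+O(1)\big)$. After an integration by parts the remainder contributes $O(|\beta|^2)$. Indeed, on the domain of integration both $\sup(1+s)|h|$ and $\int(1+s)|h'|\,ds$ are $O(1)$. Therefore
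\[
\ip\beta\alpha=-\frac{\log\lambda}{2\pi}|\beta|^2+O(|\beta|^2+\lambda^{1/2}|\beta|).
\]
Together with \eqref{eq:CL}, this gives $|b_n|\le C\lambda_n^{-1/2}|\beta_n|=O(1/\log\lambda_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}
Suppose that a sequence of quasimodes has a non-invariant defect measure. By Lemma~\ref{lem:red}(1) and Proposition~\ref{prop:local}, there are a $b$-sequence $(u_n)$ and a real $a$ such that $\Fl(a,u_n)$ has a nonzero limit. By Proposition~\ref{prop:gram} and Lemma~\ref{lem:transfer}, the model has such a sequence too. Lemma~\ref{lem:model} turns it into an unbalanced scattering state.

Conversely, take an unbalanced state. Its source $b$ is nonzero, since otherwise $|f_n|^2-|U_{\lambda_n}f_n|^2\to0$ in $L^1$. Along a subsequence, the integral in \eqref{eq:modelflux} has a nonzero limit for some smooth real $a$. Lemmas~\ref{lem:model} and~\ref{lem:transfer} give a $b$-sequence in $L^2(M)$, with the same frequencies, whose flux has this limit. Its defect measures are not invariant, by Proposition~\ref{prop:local}. Lemma~\ref{lem:red}(2) concludes the proof. \qed

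\subsection{Proof of Theorem~\ref{thm:eig}(1)}
We have $\phi_\tau=\mathrm{id}$, so $J_\tau=1$. It is known that $m_\tau$ is constant \cite{Be}, and that the distance from the $k$-th eigenvalue of $P$ to $\frac{2\pi}\tau(\Z+\frac{m_\tau}4)$ tends to $0$ \cite{DG,We,CdV}. Clearly (b) implies (a).

\textbf{(c) implies (b).} The integral in (c) is the Fourier transform of the finite measure $\nu=(t_{q,p})_*d\xi$. For $\psi\in L^1(\cL_{q,p})$, the measure $(t_{q,p})_*(\psi\,d\xi)$ has a density in $L^1(\nu)$. Approximating this density by trigonometric polynomials, we see that (c) implies $\int e^{i\lambda t_{q,p}}\psi\,d\xi\to0$.

So the terms of \eqref{eq:modelgram} with $\xi$ and $\phi_r\xi$ over different points tend to $0$. The geodesics are simple, so the remaining terms are those with $r\in\tau\Z$. They form the expression \eqref{eq:modelgram} for the direct sum of the models of the singletons $\{q\}$, $q\in Q$. Hence \eqref{eq:G} holds with this direct sum as the model. Its return operator is the scalar $e^{i\lambda\tau}(-i)^{m_\tau}$, so all its scattering states are balanced. The first half of the proof of Theorem~\ref{thm:crit} now gives (b).

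\textbf{(a) implies (c).} Fix $p\ne q$. Let $\lambda_n=\frac{2\pi}\tau(n+\frac{m_\tau}4+\frac12)$, so that $e^{i\lambda_n\tau}(-i)^{m_\tau}=-1$. For $z\in\{1,i\}$, take $b_q=1$, $b_p=z$, and $b=0$ at the other points. Set
\[
f_n(\xi)=\frac12\sum_{0\le r<\tau,\ \phi_{-r}\xi\in\Sigma}e^{i\lambda_nr}\big((-i)^{m_r}J_r^{-1/2}b\big)(\phi_{-r}\xi).
\]
Then $U_{\lambda_n}f_n$ is the same sum over $0<r\le\tau$. Hence $f_n-U_{\lambda_n}f_n=b$, and $(\lambda_n,f_n)$ is a scattering state. On $S_q^*M$ we have
\[
f_n=\tfrac12(1+zv_n),\qquad|f_n|^2-|U_{\lambda_n}f_n|^2=\re(zv_n),\qquad v_n=\one_{\cL_{q,p}}e^{-i\lambda_nt_{q,p}}\varphi .
\]
Here $\varphi$ does not depend on $n$, and $|\varphi|$ is bounded above and below.

Suppose that one of these two states is unbalanced. The proof of Theorem~\ref{thm:crit} gives a $b$-sequence $(u_n)$ with a non-invariant defect measure, whose frequencies are among the $\lambda_n$. These frequencies stay away from the spectrum of $P$, so $B_n^{-1}$ is uniformly bounded for large $n$. Then $u_n-(iB_n)^{-1}r_n$ is an eigenfunction of some $\Delta_{Q,L_n}$ and has the same defect measure. This contradicts (a).

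Both states are therefore balanced, and $v_n\to0$ weak-$*$ in $L^\infty$. Thus $\int e^{-i\lambda_nt_{q,p}}\psi\,d\xi\to0$, uniformly for $\psi$ in compact subsets of $L^1(\cL_{q,p})$. Taking $\psi=e^{-ist_{q,p}}$ with $0\le s\le2\pi/\tau$ gives (c). \qed

\section{Point-perturbations on spheres of revolution}\label{s:ex}

On $\Sph^d$, with latitude $s\in[-\frac\pi2,\frac\pi2]$, consider the metrics
\[
(1+\psi(s))^2ds^2+\cos^2s\;g_{\Sph^{d-1}},\qquad\psi(s)=\Psi_\pm(|\tan s|)\ \text{ for }\pm s>0 .
\]
We call $\{s>0\}$ the north and $\{s<0\}$ the south. Let $Q=\{q,p\}$ be an antipodal pair on the equator.

A geodesic through $q$ stays in a totally geodesic surface of revolution that contains $p$. Let $y$ be the tangent of its angle with the equator, and assume $0<y<\infty$. We use Clairaut's relation (see \cite[Ch.~4]{Be}) and substitute $x=|\tan s|$. Each excursion into $\{\pm s>0\}$ then advances the longitude by $\pi+\theta_\pm(y)$, where
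\begin{equation}\label{eq:abel}
\theta_\pm(y)=2\int_0^y\frac{\Psi_\pm(x)\,dx}{\sqrt{y^2-x^2}} .
\end{equation}
By the first variation formula, the duration $t_\pm(y)$ of the excursion satisfies
\begin{equation}\label{eq:time}
t_\pm'(y)=(1+y^2)^{-1/2}\,\theta_\pm'(y).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}
Take $\Psi_-=0$ and $\Psi_+(x)=e^{-x-1/x}$. The metric is smooth, and it is round in the south. Every southward direction returns to $Q$ at time $\pi$. A northward geodesic from $Q$ meets the equator again only at the longitudes $k\theta_+(y)$ modulo $\pi$, with $k\ge1$. So it returns only if $\theta_+(y)\in\pi\mathbb Q$. The function $\theta_+(y)=2\int_0^{\pi/2}\Psi_+(y\sin\sigma)\,d\sigma$ is holomorphic in $\re y>0$. It is positive for $y>0$ and tends to $0$ as $y\to0^+$. Hence only countably many $y$ qualify, and exactly half of the directions return.

Let $\lambda^2=\ell(\ell+d-1)$ with $\ell\in\mathbb N$ large. Let $z_k$ be the reproducing kernel at $q$ of the spherical harmonics of degree $k$ on the equator. Then $\|z_k\|^2\le C(1+k)^{d-2}$, and
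\[
\tfrac12\big(\delta_q-(-1)^\ell\delta_p\big)=\sum_{k+\ell\text{ odd}}\delta_0(s)\,z_k .
\]
For $k+\ell$ odd we solve $(\Delta-\lambda^2)(G_k(s)z_k)=\delta_0(s)z_k$, and we set $u=\sum G_kz_k=u_{<}+u_{>}$, according to whether $k<\ell$ or $k>\ell$.

\emph{The case $k<\ell$.} The round sphere has a harmonic of degree $\ell$ of the form $Y_k(s)z_k$. The function $Y_k$ is odd because $\ell-k$ is odd. Normalize it by $Y_k'(0)=1$ and take $G_k=\one_{\{s<0\}}Y_k$. This solves the equation, and $u_<$ vanishes in the north.

On the round sphere, the even reflection of $u_<$ is orthogonal to the harmonics of degree $\ell$. Its image under $\Delta-\lambda^2$ is the projection of $\delta_q-(-1)^\ell\delta_p$ onto the angular degrees $k<\ell$. This projection commutes with $\Delta$, so
\[
\|u_<\|^2\le C\sum_{n\ne\ell}\frac{(1+n)^{d-1}}{(n-\ell)^2(n+\ell)^2}\le C\ell^{d-3}.
\]

\emph{The case $k>\ell$.} Let $\mathfrak q$ be the quadratic form of $\Delta-\lambda^2$ in angular degree $k$. Since $\cos s\le1$,
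\[
\mathfrak q(G)\ge\|\nabla G\|^2+\kappa^2\|G\|^2,\qquad\kappa^2=k(k+d-2)-\lambda^2\ge k(k-\ell).
\]
The trace inequality gives $|G(0)|^2\le C\kappa^{-1}\mathfrak q(G)$. The variational solution satisfies $\mathfrak q(G_k)=G_k(0)$. Hence $\mathfrak q(G_k)\le C\kappa^{-1}$ and $\|G_k\|^2\le C\kappa^{-3}$. Therefore
\[
\|u_>\|^2\le C\sum_{k>\ell}k^{d-7/2}(k-\ell)^{-3/2}\le C\ell^{d-7/2}.
\]

The functions $u/\|u\|$ form a sequence of eigenfunctions, and their parameters $b_n$ have modulus comparable to $\ell^{(d-3)/2}/\|u\|$. The bound $\|u\|^2\le C\ell^{d-3}$ shows that every limit $b$ is nonzero, and $|b_q|=|b_p|$. The boundedness of $b_n$ in Lemma~\ref{lem:red} shows that $\|u\|^2\ge c\ell^{d-3}$.

Consequently the mass of $u/\|u\|$ in the north is $O(\ell^{-1/2})$, and $\mu$ vanishes over the north. By \eqref{eq:lower}, $f_+=0$ on the northward directions. There $|f_-|=|b|\ne0$, so $\mu$ is not invariant. \qed

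\subsection{Proof of Theorem~\ref{thm:sharp}(2)}
Use polar coordinates $(r,\omega)$ at $q$ on the round $\Sph^3$. At each of the two points impose that $u$ equal a multiple of the inverse distance, plus $o(1)$. These conditions read $\alpha+\mathbb G\beta=0$ with $\mathbb G$ real and symmetric, so they define a self-adjoint operator $\Delta_{Q,L}$. For integers $k\ge2$ put
\[
u_k=\frac{\cos kr}{\sin r}+\frac{\omega_1}k\,\partial_r\Big(\frac{\sin kr}{\sin r}\Big).
\]
The first term satisfies the boundary conditions, and solves $\Delta u=(k^2-1)u$ outside $Q$. The second is a multiple of the derivative of a zonal harmonic with respect to its pole. It is therefore a spherical harmonic with the same eigenvalue, and it vanishes on $Q$. Thus $\Delta_{Q,L}u_k=(k^2-1)u_k$.

We have $u_k=(1+\omega_1)\cos(kr)/\sin r+O_{L^2}(k^{-1/2})$. Hence $|u_k|^2dx\to\frac12(1+\omega_1)^2dr\,d\omega$ weakly. This limit is not invariant under the antipodal map. The projection of a $\phi_t$-invariant measure is, because $\phi_\pi$ covers that map. \qed

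\subsection{Proof of Theorem~\ref{thm:eig}(2)}\label{ss:khin}
Here $d=2$.

\textbf{A family of metrics.} Let $\eta_k(y)=\exp\big(-1/((y-k)(k+1-y))\big)$ on $(k,k+1)$, and $\eta_k=0$ elsewhere. For $\eps=(\eps_1,\eps_2)$ with small positive entries, prescribe
\[
\theta_+=\eps_1(\eta_1+\eta_3),\qquad\theta_-=\eps_2\eta_2 .
\]
Abel inversion of \eqref{eq:abel} gives
\[
\Psi_\pm(x)=\frac1\pi\frac d{dx}\int_0^x\frac{y\,\theta_\pm(y)\,dy}{\sqrt{x^2-y^2}} .
\]
These functions are smooth and vanish on $[0,1]$. For large $x$ they are analytic functions of $x^{-2}=\cot^2s$ that vanish at the poles. We obtain smooth metrics $g_\eps$, which depend smoothly on $\eps$, are close to the round metric, and equal it near $Q$.

Let $\cF\subset\Sigma$ consist of the southward directions with $y<2$ or $y>3$, and the northward directions with $2<y<3$. Each direction in $\cF$ reaches the other point of $Q$ after one excursion. By \eqref{eq:time}, it does so at time
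\[
T_0=\pi\ \ (y<2),\qquad T_1=\pi+c_1\eps_1\ \ (2<y<3),\qquad T_2=\pi+c_2\eps_2\ \ (y>3),
\]
where $c_k=\int y(1+y^2)^{-3/2}\eta_k\,dy>0$. On $\cF$ we have $J=1$, because the angle with the equator is preserved. We also have $m=1$, because the endpoint is conjugate and the metric is nearly round. Moreover $\Phi(\cF)=\Sigma\setminus\cF$ up to a null set.

For $y<1$ and for $y>4$ the geodesics are closed and visit $q$ and $p$ alternately. For $1<y<4$, the shift $\theta_\pm$ of the next excursion is piecewise analytic and nowhere locally constant. So, apart from countably many $y$, the complete geodesic through $\xi\in\cF$ meets $\Sigma$ only at $\xi$ and $\Phi\xi$. In particular, up to countable sets, the pattern of returns does not depend on $\eps$.

Suppose that $T_0,T_1,T_2$ are linearly independent over $\mathbb Q$. Kronecker's theorem gives $\lambda_n\to\infty$ with $ie^{i\lambda_nT_k}\to1$ for $k=0,1,2$. Then $U_{\lambda_n}\one_\cF\to-\one_{\Sigma\setminus\cF}$. So $f_n=\one_\cF$ is an unbalanced scattering state with source $1$, and (b) fails by Theorem~\ref{thm:crit}.

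Now define the continuous function
\[
\cN(\eps,\lambda)=\min_{|\beta|=1}\lambda\,\|(\Delta_{g_\eps}-\lambda^2-i)^{-1}\delta_\beta\|^2 .
\]
A normalized eigenfunction satisfies $\|(\Delta-\lambda^2-i)^{-1}\delta_\beta\|\le1$, and hence $\lambda^{-1}|\beta|^2\le1/\cN(\eps,\lambda)$. So (a) holds if $\cN(\eps,\lambda)\to\infty$ as $\lambda\to\infty$, since then $b=0$. It remains to find an $\eps$ with both properties.

\textbf{Odd lines.} Fix a closed disc $K_1$ of parameters. A \emph{rational line} is a line $\{\eps:n_0T_0+n_1T_1+n_2T_2=0\}$ with $n\in\Z^3\setminus\{0\}$. Call it \emph{odd} if $n$ can be chosen with $n_0+n_1+n_2$ odd. We claim that for every odd line $H$,
\begin{equation}\label{eq:unif}
\cN(\eps,\lambda)\to\infty\ \text{ as }\lambda\to\infty,\ \text{ uniformly for }\eps\in H\cap K_1 .
\end{equation}

If not, there are $\eps^n\to\eps$ in $H\cap K_1$, $\lambda_n\to\infty$ and unit vectors $\beta_n$ such that the functions
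\[
\lambda_n^{1/2}(\Delta_{g_{\eps^n}}-\lambda_n^2-i)^{-1}\delta_{\beta_n}
\]
are bounded in $L^2$. As in Lemma~\ref{lem:red}(1), they yield a $b$-sequence with $b\ne0$ for the systems attached to the metrics $g_{\eps^n}$.

Proposition~\ref{prop:gram} remains true along this sequence of metrics, with the model of $g_{\eps^n}$ at step $n$. Indeed, \eqref{eq:U}, (W1) and (W2) are uniform because the metrics converge smoothly. In \eqref{eq:osc}, choose the neighborhoods for the limit metric. Let $Z_n$ and $Z$ be the critical sets for $g_{\eps^n}$ and $g_\eps$, in the variables $(t,\xi)$. On compact sets disjoint from $Z$ the phases are uniformly non-stationary for large $n$, and such sets eventually miss $Z_n$. Almost every point of $Z$ lies in $Z_n$ for large $n$, because the pattern of returns is the same and the return times converge. So \eqref{eq:osc} is the integral over $Z_n$ plus $o(1)$, as required.

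Lemmas~\ref{lem:transfer} and~\ref{lem:model} now give $f_n$, vanishing where $T=\infty$, with $f_n-U^n_{\lambda_n}f_n\to b$. Here $U^n$ is the return operator of $g_{\eps^n}$. On the two-point orbits $\{\xi,\Phi\xi\}$ we have $U^n_{\lambda_n}f_n(\xi)=0$ and $f_n(\Phi\xi)=0$. Therefore, for $k=0,1,2$,
\[
ie^{i\lambda_nT_k(\eps^n)}b_q\to b_p,\qquad ie^{i\lambda_nT_k(\eps^n)}b_p\to b_q .
\]
As $b\neq0$, this forces $e^{2i\lambda_nT_k(\eps^n)}\to-1$ for each $k$. The odd relation then gives $1=-1$, and \eqref{eq:unif} is proved.

\textbf{Khintchine's construction.} Call $\eps$ rational if $T_1/\pi$ and $T_2/\pi$ are rational. Such points are dense in each rational line. A rational point of an odd line lies on infinitely many odd lines: to the odd relation one may add any even multiple of an independent relation.

Enumerate all rational lines as $R_1,R_2,\dots$. Choose an odd line $H_1$ meeting the interior of $K_1$. Suppose that we have a closed disc $K_k\subset K_1$, an odd line $H_k$ meeting its interior, and a number $\Lambda_k$ with $\cN>k$ on $(H_k\cap K_1)\times[\Lambda_k,\infty)$. For $k=1$, this number is given by \eqref{eq:unif}.

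Pick a rational point $\zeta\in H_k$ interior to $K_k$, and an odd line $H_{k+1}\ne R_k$ through $\zeta$. Choose $\Lambda_{k+1}>\Lambda_k+1$ by applying \eqref{eq:unif} to $H_{k+1}$. By continuity, $\cN>k$ on $V\times[\Lambda_k,\Lambda_{k+1}]$ for some neighborhood $V\subset K_k$ of $\zeta$. Take a closed disc $K_{k+1}\subset V\setminus R_k$ centered on $H_{k+1}$.

A point $\eps\in\bigcap_kK_k$ lies on no rational line, so $T_0,T_1,T_2$ are linearly independent over $\mathbb Q$. It also satisfies $\cN(\eps,\lambda)>k$ for $\lambda\in[\Lambda_k,\Lambda_{k+1}]$ and every $k$. For the metric $g_\eps$, (a) holds and (b) fails. \qed

\end{document}
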